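# THICK POINTS AND COVER TIMES OF FRACTIONAL BROWNIAN MOTION IN THE CRITICAL DIMENSION

Claude

*Autonomous unpublished manuscript*

We combine a decomposition into independent scales with density and supremum estimates for Gaussian fields to study the most and the least visited points of fractional Brownian motion in the critical dimension, with any number of time parameters. We find the almost sure asymptotics, with an explicit constant, of the $\varepsilon$-cover time of the torus and of the largest occupation measure of a ball of radius $\varepsilon$. We also compute the volume exponent of the late points and the Hausdorff dimension of the thick points. This extends the theorems of Dembo, Peres, Rosen and Zeitouni on planar Brownian motion to processes with no Markov property.

**1. Introduction.** Two basic questions about a random path are how much time it spends near its most visited point, and how long it takes to come close to every point. Both are most delicate in the *critical dimension*, where points are only just polar and the visits to different points are correlated on all scales.

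For planar Brownian motion the answers are due to Dembo, Peres, Rosen and Zeitouni. In [7] they showed that the largest occupation measure of a disc of radius $\varepsilon$ is asymptotic to $2\varepsilon^2\log^2(1/\varepsilon)$, and they found the dimension of the thick points. That work settled conjectures of Erdős and Taylor [11] and of Perkins and Taylor [16]. In [8] they showed that the $\varepsilon$-cover time of the unit torus is asymptotic to $(2/\pi)\log^2(1/\varepsilon)$, and deduced a conjecture of Aldous [2]. For later developments we refer to [9] on late points, [3, 4] on lower-order terms, [12] on multiplicative chaos and [6] on the Cauchy process. All of these works depend on the strong Markov property, mostly through excursions between concentric circles.

Much less is known for fractional Brownian motion (fBm). Let $B^H=(B^H(t))_{t\in\mathbb R^N}$ be the continuous centered Gaussian field in $\mathbb R^d$ with independent coordinates such that

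$$(1)\qquad B^H(0)=0,\qquad \mathbf E|B^H_i(t)-B^H_i(s)|^2=|t-s|^{2H}.$$

The critical case, which we assume throughout, is

$$(2)\qquad Hd=N,\qquad 0<H<1.$$

Examples are the fBm curve with $H=1/3$ in $\mathbb R^3$ and Lévy's Brownian field from $\mathbb R^N$ to $\mathbb R^{2N}$. Under (2), points are polar [18]. When $N=1$, the occupation time near a *fixed* point obeys a Kallianpur–Robbins law [14, 15]. Local nondeterminism [17] bounds the occupation measure of all balls by $O(\varepsilon^d\log^2(1/\varepsilon))$, but it gives neither the constant nor a lower bound. As far as we know, whether the theorems of [7, 8] extend to fBm has remained open for every $(N,d)\ne(1,2)$.

We answer this question. Let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$, and set

$$(3)\qquad \Lambda=\frac{\omega_N\,d^2}{2(2\pi)^{d/2}}.$$

For *all* integers $1\le N<d$, we show that almost surely

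- the $\varepsilon$-cover time of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, measured by the volume of the parameter cube, is asymptotic to $\Lambda\log^2(1/\varepsilon)$ (Theorem 1);
- at a fraction $\alpha\in(0,1)$ of that time, the uncovered set has volume $\varepsilon^{d\alpha+o(1)}$ (Theorem 1);
- the largest occupation measure of a ball of radius $\varepsilon$ in $\mathbb R^d$ is asymptotic to $\Lambda\omega_d\varepsilon^d\log^2(1/\varepsilon)$ (Theorem 2);
- the points at which a fraction $\alpha\in(0,1)$ of this maximum is attained form a set of Hausdorff dimension $d(1-\alpha)$ (Theorem 2).

For planar Brownian motion $\Lambda=2/\pi$, in agreement with [7, 8]. For $H=1/3$ in $\mathbb R^3$, it equals $9/(2\pi)^{3/2}$. We do not address lower-order terms or noncritical dimensions.

In place of excursions, we reveal the field one scale at a time. The conditional occupation density at a point is then a martingale indexed by the scale. We prove that its Laplace transform is asymptotically that of Feller's branching diffusion, even in the large deviation regime. Moreover, the martingales at well-separated points depend, up to negligible errors, on independent parts of the noise.

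Several ingredients have precedents. Martingales obtained by decomposing a covariance go back to Kahane [13]. In the Brownian case, excursion counts form a critical branching process, a fact exploited in [3]. Our lower bounds follow a large population through finitely many scales, as was done for the free field in [5].

Section 2 sets up the decomposition. Section 3 computes the Laplace transform, and Section 4 derives the branching property from it. Cover times are treated in Section 5 and thick points in Section 6. Two Gaussian computations are deferred to the Appendix.

**2. Preliminaries on fBm and its decomposition into scales.** Let $\varphi$ be a nonzero smooth radial function on $\mathbb R^N$ supported in $\{|t|\le1/2\}$, and let $R=\varphi*\varphi$. Then $R(t)=0$ for $|t|\ge1$, and $0\le R(0)-R(t)\le C\min(1,|t|^2)$. After multiplying $\varphi$ by a constant, we have by scaling

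$$(4)\qquad 2\int_{\mathbb R}e^{-2Hw}\big(R(0)-R(e^wt)\big)\,dw=|t|^{2H}.$$

Let $W$ be an $\mathbb R^d$-valued white noise on $\mathbb R^N\times\mathbb R$, and put $\varphi_w(t)=e^{(N/2-H)w}\varphi(e^wt)$. By (4), we may take

$$B^H(t)=\int\big(\varphi_w(t-s)-\varphi_w(-s)\big)\,W(ds,dw).$$

For $-\infty<u<v\le\infty$, let $Y_{u,v}(t)=\int_{\{u<w\le v\}}\varphi_w(t-s)\,W(ds,dw)$. Each coordinate of this field has covariance

$$(5)\qquad \int_u^ve^{-2Hw}R\big(e^w(t-t')\big)\,dw.$$

The restrictions of the family $(Y_{u,v})_{v>u}$ to sets at mutual distance at least $e^{-u}$ are independent. Each coordinate of $Y_{u,\infty}(t)$ has variance $\sigma_u^2=R(0)e^{-2Hu}/(2H)$.

Fix an integer $u_0\le0$ and put $X=B^H+Y_{u_0,\infty}(0)$. Our theorems are unaffected by a translation in space, so we prove them for $X$. A *level* is an integer $u\ge u_0$. The field $X_u=X-Y_{u,\infty}$ is smooth and is measurable with respect to the $\sigma$-field $\mathcal F_u$ generated by $W$ on $\{w\le u\}$. We write $\mathbf P_u,\mathbf E_u$ for conditioning on $\mathcal F_u$, which amounts to freezing $X_u$.

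The state space is either $\mathbb R^d$ or $\mathbb T^d$; on the torus, $|x|$ is the distance to $0$. Let $g_u$ be the density of $\mathcal N(0,\sigma_u^2\mathrm{Id})$, periodized in the case of the torus. For a parameter cube $I$ and $J\subset I$, define

$$(6)\qquad \ell_u(x,J)=\int_Jg_u(x-X_u(t))\,dt,\qquad \ell_u(x)=\ell_u(x,I),\qquad \rho_u(x)=\sqrt{\ell_u(x)/\kappa},$$

where $\kappa=N\omega_N/(2(2\pi)^{d/2})$. The process $u\mapsto\ell_u(x,J)$ is a martingale. Note that

$$(7)\qquad \varepsilon=e^{-HU}\quad\text{gives}\quad\varepsilon^d=e^{-NU},\qquad\Lambda\log^2(1/\varepsilon)=\kappa NU^2.$$

CONVENTIONS. The integer $U$ is large, $K=\lceil\log^2U\rceil$, and the side of $I$ lies between $e^{-u_0}$ and $U^3$. Fix an arbitrary $A>1$. A level is *admissible* if it lies in $[U/A,AU]$. A pair $(u,v)$ is *admissible* if both levels are admissible and $v-u\ge U/A$. The level $u$ is *regular* if

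$$\sup_I|\nabla X_u|\le U^2e^{(1-H)u}.$$

Constants $c,C$ and error terms may depend on $N,d,u_0,A$ and on any other parameter declared fixed. They are uniform in $x$, $I$, the levels and the frozen field $X_u$. Since $A$ is arbitrary, we enlarge it without comment when applying an earlier statement.

LEMMA 1. *An admissible level $u$ is regular with probability at least $1-e^{-U^2}$. There is also an event $\mathcal G_u$, independent of $\mathcal F_u$, with $\mathbf P(\mathcal G_u^c)\le e^{-cU^2}$, on which:*

(i) $\sup_I|Y_{u,v}|\le U^2e^{-Hu}$ *for every level $v>u$ and for $v=\infty$;*

(ii) *if $u$ is regular, so is every admissible $v>u$.*

PROOF. The fields $e^{Hk}Y_{k,k+1}(e^{-k}\cdot)$ and $e^{(H-1)u}(\nabla X_u)(e^{-u}\cdot)$ are smooth, stationary and Gaussian, with laws independent of $k$ and $u$. By Fernique's theorem, the $C^1$ norm of either on a cube of side $L\ge1$ exceeds $z$ with probability at most $CL^Ne^{-cz^2}$. This proves the first claim, and also the required bound for

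$$\mathcal G_u=\Big\{\sup_I\big(e^{Hk}|Y_{k,k+1}|+e^{(H-1)k}|\nabla Y_{k,k+1}|\big)\le k\ \text{ for all integers }k\ge u\Big\}.$$

Summing over $k$ gives (i). Part (ii) follows by induction on $v$, because $e^{H-1}(U^2+AU)\le U^2$. $\square$

For admissible $u$, the formula for the Gaussian density gives

$$(8)\qquad g_u(z)\le e^{-U^3}\qquad\text{if }|z|\ge U^2e^{-Hu},$$

$$(9)\qquad g_u(z')=(1+O(1/U))\,g_u(z)\qquad\text{if }|z|\le3U^2e^{-Hu},\ |z-z'|\le U^{-3}e^{-Hu}.$$

In the range of (9), the periodized and Euclidean densities also agree up to a factor $1+O(1/U)$. From (8) and (9),

$$(10)\qquad \ell_u(y)=(1+O(1/U))\,\ell_u(x)+O(e^{-U^2})\qquad\text{if }|x-y|\le U^{-3}e^{-Hu}.$$

**3. The Laplace transform of the conditional occupation density.** For $\lambda\theta<1$, put $\Phi_\lambda(\theta)=\theta/(1-\lambda\theta)$. Then $\Phi_\lambda\circ\Phi_{\lambda'}=\Phi_{\lambda+\lambda'}$. The following result takes the place of the Ray–Knight theorem.

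PROPOSITION 1. (i) *Fix $\eta>0$. Let $u$ and $v\ge u+K$ be levels, and let $\lambda=(1+\eta)\kappa(v-u)$. If $\theta\ge-K^{-2}$, $\lambda\theta<1$ and $\Phi_\lambda(\theta)\le K^{-2}$, then*

$$(11)\qquad \log\mathbf E_ue^{\theta\ell_v(x)}\le\Phi_\lambda(\theta)\,\ell_u(x).$$

(ii) *Let $(u,v)$ be admissible, $\lambda=\kappa(v-u)$ and $-K^{-2}\le\theta\le(1-1/A)/\lambda$. If $u$ is regular and $\ell_u(x)\le AU^2$, then*

$$(12)\qquad \log\mathbf E_ue^{\theta\ell_v(x)}=(1+o(1))\,\Phi_\lambda(\theta)\,\ell_u(x)+O(e^{-U}).$$

The proof rests on two lemmas about a single block of scales. At level $u$, divide $I$ into equal cubes with side in $[e^{-u},2e^{-u}]$, and call them *cells*. The first lemma is proved in Section A.1.

LEMMA 2. *Fix an integer $M$, and let $Q$ be a union of at most $M^N$ cells. Let $k\in[K,2K]$, $m=\ell_u(x,Q)$ and $\xi=\ell_{u+k}(x,Q)$. Then $\mathbf E_u\xi=m\le C_M$, and*

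$$(13)\qquad \mathbf E_u\xi^n\le n!\,(C_Mk)^{n-1}m\quad(n\ge1),\qquad \mathbf E_u\xi^2\le(2\kappa k+C_M)\,m.$$

*If $u$ is admissible and regular, then also*

$$(14)\qquad \mathbf E_u\xi^2\ge(2\kappa k-C\log U)\big(m-|Q|e^{-U^3}\big).$$

LEMMA 3. *Fix $\eta\in(0,1)$. For integers $k\in[K,2K]$ and $|\theta|\le K^{-2}$,*

$$\Phi_{(1-\eta)\kappa k}(\theta)\,\ell_u(x)-e^{-U^2}\le\log\mathbf E_ue^{\theta\ell_{u+k}(x)}\le\Phi_{(1+\eta)\kappa k}(\theta)\,\ell_u(x).$$

*The upper bound holds at every level $u$. The lower bound holds if $u$ is admissible and regular.*

PROOF. Put $\psi_J(\theta)=\log\mathbf E_u\exp\big(\theta(\ell_{u+k}(x,J)-\ell_u(x,J))\big)$. Let $Q$ be as in Lemma 2 and $\theta=O(K^{-2})$. Expanding the exponential and using (13), we find

$$(15)\qquad \psi_Q(\theta)=\tfrac12\theta^2\,\mathbf E_u\xi^2+O_M(\theta^2m).$$

Index the cells by $N$-tuples of integers. A union $J$ of cells splits into $2^N$ parity classes, and within a class the cells contribute independently. Hölder's inequality therefore gives

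$$(16)\qquad \psi_J(\theta)\le Ck\theta^2\ell_u(x,J),$$

where $C$ does not depend on $M$.

For $0\le j<M$, let $J_j$ be the union of the cells having some index congruent to $j$ modulo $M$. A cell belongs to at most $N$ of these sets. Hence one of them, say $J$, satisfies $\ell_u(x,J)\le N\ell_u(x)/M$. Its complement $J'$ is a union of boxes $Q$, each of at most $M^N$ cells, at mutual distance at least $e^{-u}$. Thus $\psi_{J'}=\sum_Q\psi_Q$.

Take $q=\sqrt M$ and $1/p+1/q=1$. Two applications of Hölder's inequality yield

$$p\,\psi_{J'}(\theta/p)-\frac pq\,\psi_J(-q\theta/p)\ \le\ \psi_I(\theta)\ \le\ \frac1p\,\psi_{J'}(p\theta)+\frac1q\,\psi_J(q\theta).$$

By (16), the terms involving $J$ are at most $CM^{-1/2}k\theta^2\ell_u(x)$ in absolute value. Choose $M$ large and then $U$ large. Since $\log U=o(k)$, the estimates (13)–(15) give, under the respective hypotheses,

$$(1-\eta/2)\kappa k\theta^2\ell_u(x)-e^{-U^2}\le\psi_I(\theta)\le(1+\eta/2)\kappa k\theta^2\ell_u(x).$$

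To conclude, note that $\Phi_\lambda(\theta)=\theta+(1+O(1/K))\lambda\theta^2$ when $\lambda=O(K)$. $\square$

PROOF OF PROPOSITION 1. Choose levels $u=v_0<\dots<v_n=v$ with gaps in $[K,2K]$. For (i), apply the upper bound of Lemma 3 successively, starting from $v_n$. All the parameters that occur lie between $\theta$ and $\Phi_\lambda(\theta)$, so the lemma applies.

In the range of (ii), we have $\Phi_\lambda(\theta)=O(1/U)$ and $\Phi_{(1\pm\eta)\lambda}(\theta)=(1+O(\eta))\Phi_\lambda(\theta)$ for $\eta\le1/(4A)$. The upper bound in (12) thus follows from (i).

For the lower bound, put $\theta_j=\Phi_{(1-\eta)\kappa(v-v_j)}(\theta)$ and $Z_j=\exp(\theta_j\ell_{v_j}(x))$. Every $v_j$ is regular on $\mathcal G_u$, so Lemma 3 gives

$$\mathbf E_uZ_{j+1}\ge\exp(-e^{-U^2})\big(\mathbf E_uZ_j-\mathbf E_u[Z_j;\mathcal G_u^c]\big).$$

If $\theta\le0$, then $Z_j\le1$. If $\theta>0$, then $\theta_j=O(1/U)$ and $\kappa(v_j-u)\theta_j\le1-1/A$, so (i) shows that $\mathbf E_uZ_j^p\le e^{CU}$ for $p=1+1/(4A)$. In both cases, $\mathbf E_u[Z_j;\mathcal G_u^c]\le e^{-cU^2}$ by Hölder's inequality. As $Z_0\ge e^{-CU}$, we obtain $\log\mathbf E_uZ_n\ge\theta_0\ell_u(x)-e^{-U}$. Since $\eta$ is arbitrarily small, (12) follows. $\square$

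COROLLARY 1. *Fix $\tau>0$ and $0<y\le A$. If $K\le v-u\le\tau U$ and $\ell_u(x)\le AU^2$, then*

$$\mathbf P_u\big(|\ell_v(x)-\ell_u(x)|>yU^2\big)\le2\exp\Big(-\frac{y^2U}{16\kappa A\tau}\Big).$$

PROOF. Use (11) with $\eta=1$ and $\theta=\pm y/(8\kappa A\tau U)$. Then $|\lambda\theta|\le1/4$, so $\Phi_\lambda(\theta)\le\theta+2\lambda\theta^2$. Markov's inequality gives the claim. $\square$

**4. Large deviations and branching.** We first bound from below the probability that one point becomes more or less heavily visited, or is missed altogether. In this section $(u,v)$ is admissible, $u$ is regular and $\tau=(v-u)/U$.

PROPOSITION 2. *Suppose that $\rho_u(x)=aU$ with $a\le A$.*

(i) *Fix $\delta>0$. If $a,b\in[\delta,A]$, then*

$$\mathbf P_u\big(|\rho_v(x)-bU|\le\delta U\big)\ge\exp\big(-U\big((b-a)^2/\tau+o(1)\big)\big).$$

(ii) *We have*

$$\mathbf P_u\big(\operatorname{dist}(x,X(I))>2e^{-Hv}\big)\ge\exp\big(-U\big(4a^2/\tau+o(1)\big)\big).$$

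Part (ii) uses the following hitting estimate, proved in Section A.2.

LEMMA 4. *If $w$ is admissible and regular, then*

$$\mathbf P_w\big(\operatorname{dist}(x,X(I))\le e^{-H(w+K)}\big)\le C\ell_w(x)+e^{-U}.$$

PROOF OF PROPOSITION 2. (i) We use the change of measure from the Gärtner–Ellis theorem [10]. By compactness, we may assume that $a,b,\tau$ converge, and we denote the limits by the same letters. Put $\zeta=\rho_v(x)^2/U^2$. By (12) with $\theta=s/(\kappa U)$,

$$\frac1U\log\mathbf E_ue^{sU\zeta}\to L(s):=\frac{a^2s}{1-s\tau},\qquad s<1/\tau.$$

At $s_*=(1-a/b)/\tau$ we have $L'(s_*)=b^2$. By the exponential Chebyshev inequality, $\zeta\to b^2$ in probability under the law with density proportional to $e^{s_*U\zeta}$. Hence, for every $\eta>0$,

$$\mathbf P_u(|\zeta-b^2|\le\eta)\ge\exp\big(U\big(L(s_*)-s_*b^2-|s_*|\eta-o(1)\big)\big).$$

This proves (i), because $s_*b^2-L(s_*)=(b-a)^2/\tau$.

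(ii) Put $n=\lfloor(v-u)/4\rfloor$. Suppose that $w\in\{u,u+n,u+2n\}$ is regular and $\ell_w(x)=O(U^2)$. Then (12) gives

$$(17)\qquad \mathbf E_we^{-\ell_{w+n}(x)/K^2}\ge\exp\Big(-(1+o(1))\frac{\ell_w(x)}{\kappa n}-Ce^{-U}\Big).$$

For every $z>0$, the left side is at most $\mathbf P_w(\ell_{w+n}(x)\le z)+e^{-z/K^2}$. We apply (17) three times.

- With conditional probability at least $\exp(-U(4a^2/\tau+o(1)))$, we have $\ell_{u+n}(x)\le U^{1.1}$.
- Given this, $\ell_{u+2n}(x)\le U^{0.2}$ with conditional probability at least $\exp(-CU^{0.1})$.
- Given this, the right side of (17) is at least $1-CU^{-0.8}$. By Markov's inequality, $\ell_{u+3n}(x)\le U^{-0.1}$ with conditional probability at least $1-CK^2U^{-0.7}$.

Requiring each new level to be regular changes these probabilities by at most $e^{-cU^2}$. Finally, apply Lemma 4 at $w=u+3n$, noting that $e^{-H(w+K)}\ge2e^{-Hv}$. $\square$

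We now pass from one point to many. A set is *$u$-separated* if its points are at mutual distance at least $U^4e^{-Hu}$. The *children* of $x$, from level $u$ to level $v$, are the points

$$x+z,\qquad z\in U^4e^{-Hv}\mathbb Z^d,\quad|z|\le U^{-3}e^{-Hu}.$$

There are $e^{N(v-u)-o(U)}$ of them. The children of a $u$-separated set form a $v$-separated set.

PROPOSITION 3. *Fix $\delta>0$, and let $a,b\in[2\delta,A]$. Let $S$ be a finite, $\mathcal F_u$-measurable, $u$-separated set on which $|\rho_u-aU|\le\delta U$. Consider either of the following properties of a point $y$, with its associated number $\gamma$:*

(a) $|\rho_v(y)-bU|\le\delta U$, *with* $\gamma=\exp(-U(|b-a|+2\delta)^2/\tau)$;

(b) $\operatorname{dist}(y,X(I))>2e^{-Hv}$, *with* $\gamma=\exp(-4U(a+2\delta)^2/\tau)$.

*Suppose that $\gamma|S|\ge U^3$. Then, with $\mathbf P_u$-probability at least $1-e^{-U^{3/2}}$, the level $v$ is regular and at least $\gamma e^{N(v-u)}|S|$ children of $S$ have the property.*

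PROOF. For $x\in S$, let $J_x=\{t\in I:|X_u(t)-x|\le U^3e^{-Hu}\}$. By regularity, $X_u$ varies by at most $U^2e^{-Hu}$ over a distance $e^{-u}$. The sets $J_x$ are therefore at mutual distance more than $e^{-u}$. Consequently, the restrictions of $(X_v,X)$ to them are independent under $\mathbf P_u$.

Let $y$ be a child of $x$. On $\mathcal G_u$, both $X_v$ and $X$ stay at distance at least $U^2e^{-Hu}$ from $y$ on $I\setminus J_x$. In particular, $|\ell_v(y)-\ell_v(y,J_x)|\le1$ by (8).

In case (a), let $Z_x$ be the proportion of children $y$ of $x$ such that

$$\big|\sqrt{\ell_v(y,J_x)/\kappa}-bU\big|\le3\delta U/4.$$

In case (b), let it be the proportion such that $\operatorname{dist}(y,X(J_x))>2e^{-Hv}$. The $Z_x$ are independent and take values in $[0,1]$. On $\mathcal G_u$, every child counted has the required property.

By (10), $\rho_u(y)=\rho_u(x)+O(1)$. Proposition 2, applied with $\delta/2$, and the bound on $\mathbf P(\mathcal G_u^c)$ now give $\mathbf E_uZ_x\ge\gamma e^{cU}$. The factor $e^{cU}$ comes from the extra $\delta$ in the definition of $\gamma$. By Chernoff's bound, $\sum_xZ_x\ge\frac12\gamma e^{cU}|S|$ except with probability $e^{-U^3/8}$. Multiplying by the number of children of a point and using Lemma 1 completes the proof. $\square$

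**5. The cover time of the torus.** Let $V(T,\varepsilon)$ be the volume of the open set of points of $\mathbb T^d$ at distance more than $\varepsilon$ from the projection of $B^H([0,T^{1/N}]^N)$. The cover time is

$$\mathcal C_\varepsilon=\inf\{T:V(T,\varepsilon)=0\}.$$

THEOREM 1. *Assume (2). Then*

$$\lim_{\varepsilon\to0}\frac{\mathcal C_\varepsilon}{\log^2(1/\varepsilon)}=\Lambda\qquad\text{almost surely.}$$

*Moreover, for each $\alpha\in(0,1)$, almost surely $V(\alpha\Lambda\log^2(1/\varepsilon),\varepsilon)=\varepsilon^{d\alpha+o(1)}$.*

PROOF. Fix $\alpha>0$. In Steps 1–3 we take $\varepsilon=e^{-HU}$, $T=\alpha\kappa NU^2$ and $I=[0,T^{1/N}]^N$. Given $\eta>0$, we can choose $u_0$ so negative that $|g_{u_0}-1|\le\eta$ on $\mathbb T^d$. Then, deterministically,

$$(18)\qquad|\ell_{u_0}(x)-T|\le\eta T\qquad\text{for all }x.$$

*Step* 1: *the upper bound.* Let $v=U+K$. On $\mathcal G_v$, a point $x$ at distance more than $\varepsilon/2$ from $X(I)$ has $\ell_v(x)\le1$, by (8). By (18) and (11) with $\theta=-K^{-2}$,

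$$\mathbf P(\ell_v(x)\le1)\le\exp\Big(1-\frac{(1-\eta)T}{K^2+(1+\eta)\kappa(v-u_0)}\Big)\le e^{-(1-3\eta)\alpha NU}.$$

Integrate in $x$, and apply Markov's inequality and the Borel–Cantelli lemma. Almost surely, for large $U$,

$$(19)\qquad V(T,\varepsilon/2)\le\varepsilon^{(1-4\eta)d\alpha}.$$

If $\alpha>1$ and $\eta$ is small, this is less than the volume of a ball of radius $\varepsilon/2$. It follows that $V(T,\varepsilon)=0$.

*Step* 2: *the initial population.* Now let $\alpha<1$ and $a=\sqrt{\alpha N}$. Fix a large integer $n$, put $\delta=n^{-2}$, and let $U$ run through the multiples of $n$. Set

$$v_j=jU/n,\qquad a_j=a\,\frac{n-j}{n-1},\qquad1\le j\le n.$$

Choose $\eta$ small in terms of $\delta$. By (18) and Corollary 1, each $x$ satisfies $|\rho_{v_1}(x)-aU|\le\delta U$ except with probability $e^{-cU}$. Apply Markov's inequality to the proportion of exceptional points in a fixed maximal $v_1$-separated set. With probability at least $1-Ce^{-cU}$, the level $v_1$ is regular and there is a $v_1$-separated set $S_1$ of $e^{NU/n-o(U)}$ points on which $|\rho_{v_1}-a_1U|\le\delta U$.

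*Step* 3: *descent to zero.* In this step the implied constants depend only on $\alpha$ and $N$. For $1\le j\le n-2$, apply Proposition 3(a) from $(v_j,a_j)$ to $(v_{j+1},a_{j+1})$, and call the resulting set of children $S_{j+1}$. Here

$$\gamma=\exp\big(-(a^2+O(1/n))U/n\big).$$

Since $a^2<N$ and $n$ is large, $\gamma|S_1|$ is exponentially large and the populations increase. The hypothesis $\gamma|S_j|\ge U^3$ therefore holds at each step, and

$$|S_{n-1}|\ge\exp\big((N-a^2-O(1/n))U\big).$$

Apply Proposition 3(b) from $v_{n-1}$ to $v_n=U$, where $\gamma=e^{-O(U/n)}$. We obtain a $U$-separated set of at least $\exp((N-a^2-O(1/n))U)$ points at distance more than $2\varepsilon$ from $X(I)$. The balls of radius $\varepsilon$ around them are disjoint and uncovered. The failure probabilities are summable in $U$. Hence, almost surely, for large $U$,

$$(20)\qquad V(T,\varepsilon)\ge\varepsilon^{d\alpha+O(1/n)}.$$

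*Step* 4: *conclusion.* The function $V$ is nonincreasing in both variables, and the ratio of consecutive values of $U$ tends to $1$. Thus Step 1 and (20) extend to all small $\varepsilon$, at the price of an arbitrarily small change in $\alpha$. Letting $\eta\to0$ and $n\to\infty$, and recalling (7), we obtain both assertions. $\square$

**6. Thick points.** We now work in $\mathbb R^d$, with $u_0=0$ and $I=[0,1]^N$. Let $\mu$ be the occupation measure of the field on $I$, and put

$$m_\varepsilon(x)=\frac{\mu(B(x,\varepsilon))}{\omega_d\varepsilon^d}.$$

THEOREM 2. *Assume (2). Then*

$$\lim_{\varepsilon\to0}\ \sup_{x\in\mathbb R^d}\frac{m_\varepsilon(x)}{\log^2(1/\varepsilon)}=\Lambda\qquad\text{almost surely.}$$

*Moreover, for each $\alpha\in(0,1)$, almost surely both sets*

$$\Big\{x:\lim_{\varepsilon\to0}\frac{m_\varepsilon(x)}{\log^2(1/\varepsilon)}=\alpha\Lambda\Big\},\qquad\Big\{x:\limsup_{\varepsilon\to0}\frac{m_\varepsilon(x)}{\log^2(1/\varepsilon)}\ge\alpha\Lambda\Big\}$$

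*have Hausdorff dimension $d(1-\alpha)$.*

The proof uses two lemmas. The first gives the upper bounds and compares $m_\varepsilon$ with $\ell_u$. For $U\le u\le2U$, let $\mathcal N_u$ be a $U^{-3}e^{-Hu}$-net of $\{|x|\le U\}$ with $e^{Nu+o(U)}$ points.

LEMMA 5. *Almost surely, the following hold.*

(i) *For all $\alpha,\delta>0$ and all large $U$, at most $e^{(1-\alpha+\delta)NU}$ points of $\mathcal N_U$ satisfy $\ell_U(x)\ge\alpha\kappa NU^2$. Moreover, $\sup_x\ell_U(x)\le(1+o(1))\kappa NU^2$.*

(ii) *If the levels $u=u(\varepsilon)$ satisfy $Hu\sim\log(1/\varepsilon)$, then $\sup_x|m_\varepsilon(x)-\ell_u(x)|=o(u^2)$.*

PROOF. The set $X(I)$ is bounded and $X_u\to X$ uniformly on $I$. By (8), the points with $|x|>U$ can therefore be ignored.

(i) Since $\ell_0\le C$, the bound (11) with $\theta=(1-\eta)/(\kappa U)$ gives

$$\mathbf P(\ell_U(x)\ge\alpha\kappa NU^2)\le Ce^{-(1-\eta)\alpha NU}.$$

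Markov's inequality and the Borel–Cantelli lemma prove the first claim. For the second, take $\alpha>1+\delta$ and use (10).

(ii) Fix a small $\delta>0$. Apply Corollary 1 with $A=2+2\kappa N$, $\tau=\delta$ and $y=C_0\sqrt\delta$, where $C_0^2=48\kappa AN$. The resulting bound $2e^{-3NU}$ can be summed over $\mathcal N_{2U}$, over the levels up to $2U$ and over $U$. Using (i) and (10), we get almost surely, for large $U$,

$$(21)\qquad\sup_x|\ell_v(x)-\ell_U(x)|\le2C_0\sqrt\delta\,U^2,\qquad U+K\le v\le(1+\delta)U.$$

Given a small $\varepsilon$, put $U=\lfloor(1-\delta/3)H^{-1}\log(1/\varepsilon)\rfloor$ and $v=\lfloor(1+\delta)U\rfloor$. Then $U+K\le u\le v$. Both $e^{-Hv}/\varepsilon$ and $\varepsilon/e^{-HU}$ are exponentially small in $U$. By Lemma 1, eventually $\sup_I|X-X_v|\le\delta\varepsilon/2$, and hence

$$\int_{B(x,(1-\delta)\varepsilon)}\ell_v(y)\,dy-e^{-U^2}\le\mu(B(x,\varepsilon))\le\int_{B(x,(1+\delta)\varepsilon)}\ell_v(y)\,dy+e^{-U^2}.$$

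For $|y-x|\le2\varepsilon$, the numbers $\ell_v(y),\ell_U(y),\ell_U(x),\ell_u(x)$ differ by $O(\sqrt\delta\,U^2)$, by (21) and (10). Thus $m_\varepsilon(x)=\ell_u(x)+O(\sqrt\delta\,U^2)$, with an implied constant independent of $\delta$. $\square$

The second lemma provides one generation of a Cantor set. Fix $\alpha\in(0,1)$ and put $a=\sqrt{\alpha N}$.

LEMMA 6. *There is $C_1=C_1(\alpha,N,d)$ such that the following holds for all large $n$ and all $U\ge U(n)$. Put $U'=U+\lfloor U/n\rfloor$. Suppose that $U$ is regular and $|\rho_U(x)-aU|\le n^{-3}U$. Then, with $\mathbf P_U$-probability at least $1-e^{-2NU}$, the level $U'$ is regular and there is a $U'$-separated set of at least*

$$\exp\big((N-a^2-C_1/n)(U'-U)\big)$$

*points $y$ with $|y-x|\le2U^{-3}e^{-HU}$ and $|\rho_{U'}(y)-aU'|\le(n+1)^{-3}U$.*

PROOF. The implied constants below do not depend on $n$. We first create a population. Let $v_1=U+\lfloor\tau_0U\rfloor$, where $\tau_0\le n^{-3}$ is so small that Corollary 1, with $y=n^{-3}$, gives a bound of at most $e^{-4NU}$. By (10), except with probability $e^{-3NU}$, all $e^{N\tau_0U-o(U)}$ children of $x$ at level $v_1$ satisfy $\rho_{v_1}=(a+O(n^{-3}))U$.

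Fix an integer $m\ge4/\tau_0$ and put $\delta=(n+1)^{-4}/m$. By the pigeonhole principle, there is an $\mathcal F_{v_1}$-measurable number $a_1=a+O(n^{-3})$ such that $|\rho_{v_1}-a_1U|\le\delta U$ for a proportion of these children that is bounded below independently of $U$. Let $S$ be the set of those children.

Divide $[v_1,U']$ into $m$ integer intervals whose lengths differ by at most one. Interpolate linearly between the value $a_1U$ at $v_1$ and the value $aU'$ at $U'$. The slope is $a+O(n^{-2})$. Apply Proposition 3(a) on each interval, with these interpolated values as targets. On an interval of length $\tau U$,

$$\gamma=\exp\big(-(a^2+O(1/n))\tau U\big)\ge e^{-N\tau U}.$$

The population therefore never decreases, and $\gamma|S|\ge e^{N\tau_0U/2}$, so the proposition applies at every step. Multiplying the $m$ growth factors gives the stated number of points. $\square$

PROOF OF THEOREM 2.

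*Step* 1: *upper bounds.* Lemma 5 shows that the upper limit in the first assertion is at most $\Lambda$. Let $0<\alpha'<\alpha$. By Lemma 5(ii) and (10), a point of the second set lies, for infinitely many $U$, within $e^{-HU}$ of a point of $\mathcal N_U$ at which $\ell_U\ge\alpha'\kappa NU^2$. By Lemma 5(i), the dimension of that set is at most $(1-\alpha'+\delta)N/H$. Letting $\alpha'\uparrow\alpha$ and $\delta\downarrow0$ gives the bound $d(1-\alpha)$.

*Step* 2: *a Cantor set, with positive probability.* Choose deterministic integers $n_j\to\infty$ and $U_j$, with $n_0$ and $U_0$ large, such that

$$n_{j+1}\in\{n_j,n_j+1\},\qquad U_{j+1}=U_j+\lfloor U_j/n_j\rfloor,\qquad U_j\ge\max(U(n_j),n_j^2).$$

This is possible if $n_j$ increases slowly enough. Put $r_j=e^{-HU_j}$.

The field $X_{U_0}$ is a centered Gaussian element of $C^1(I)$, so its norm is at most $r_0$ with positive probability. On that event, $U_0$ is regular and $\ell_{U_0}(0)\ge ce^{NU_0}$. Since $\ell_{U_0}$ is continuous and vanishes at infinity, there is a first point $x_0$ on the positive first coordinate axis with $\rho_{U_0}(x_0)=aU_0$.

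Starting from $x_0$, apply Lemma 6 to each point of generation $j$, and keep exactly

$$M_j=\big\lceil\exp\big((N-a^2-C_1/n_j)(U_{j+1}-U_j)\big)\big\rceil$$

of the resulting points. Generation $j$ has at most $e^{NU_j}$ points. The conditional probability that the construction ever fails is thus at most $\sum_je^{-NU_j}<1/2$.

Suppose that it succeeds. The points of generation $j$ are at mutual distance at least $4r_j$, and all descendants of such a point lie within $3U_j^{-3}r_j$ of it. Let $\nu$ be the uniform measure on the limiting Cantor set. For $r_{j+1}/2<r\le r_j/2$ and every $z$,

$$\nu(B(z,r))\le(M_0\cdots M_{j-1})^{-1}=e^{-(N-a^2+o(1))U_j}=r^{d(1-\alpha)+o(1)},$$

because $U_{j+1}/U_j\to1$. Hence $\nu$ gives no mass to sets of dimension less than $d(1-\alpha)$.

By (10), each point $z$ of the Cantor set satisfies $\rho_{U_j}(z)/U_j\to a$. Lemma 5(ii) and (7) then give $m_\varepsilon(z)/\log^2(1/\varepsilon)\to\alpha\Lambda$.

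*Step* 3: *probability one.* The unitary map $F(s,w)\mapsto e^{N/2}F(es,w-1)$ of $L^2(\mathbb R^N\times\mathbb R)$ induces a measure-preserving transformation of $W$. The powers of this unitary map tend weakly to zero, so the transformation is mixing. Its $j$th power replaces $B^H$ by $e^{Hj}B^H(e^{-j}\cdot)$. Almost surely, therefore, Step 2 succeeds for one of these rescaled fields with $j\ge0$.

Because $Hd=N$, this rescaling preserves the limit of $m_\varepsilon/\log^2(1/\varepsilon)$. Also, $\mu$ dominates the occupation measure on $[0,e^{-j}]^N$. We thus obtain, almost surely, a probability measure $\nu$ that gives no mass to sets of dimension less than $d(1-\alpha)$ and for which

$$\liminf_{\varepsilon\to0}\frac{m_\varepsilon(z)}{\log^2(1/\varepsilon)}\ge\alpha\Lambda\qquad\nu\text{-almost everywhere.}$$

By Step 1, applied to each rational number in $(\alpha,1)$, the upper limit is at most $\alpha\Lambda$ at $\nu$-almost every point. The first set in the theorem has full $\nu$-measure, and so its dimension is at least $d(1-\alpha)$. In particular, it is nonempty. Letting $\alpha\uparrow1$ gives the lower bound in the first assertion. $\square$

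## APPENDIX

**A.1. Proof of Lemma 2.** Put $r=e^{-u}$, $v=u+k$ and $f(t)=g_u(x-X_u(t))$. Let $G_1,G_2,\dots$ be independent standard Gaussian vectors, independent of $W$. Then $\mathbf E_u\xi^n$ is the integral over $Q^n$ of the joint density of

$$\zeta_i=Y_{u,v}(t_i)+\sigma_vG_i,\qquad1\le i\le n,$$

at the points $y_i=x-X_u(t_i)$. On the torus, the $\zeta_i$ are taken modulo $\mathbb Z^d$. The density of $\zeta_1$ at $y_1$ is $f(t_1)$.

A Gaussian density with covariance $s^2\mathrm{Id}$, periodized or not, is at most $(1+(2\pi s^2)^{-1/2})^d$. By (2), this gives $g_w\le Ce^{Nw}$ for $w\ge u_0$. In particular, $m\le C_M$.

*Step* 1: *all moments.* For $j\ge2$, define $w\in[u,v]$ by

$$e^{-w}=\max\Big(e^{-v},\ \min\big(r,\ \min_{i<j}|t_j-t_i|\big)\Big).$$

By (5), the vector $Y_{w,v}(t_j)+\sigma_vG_j$ is independent of $\zeta_1,\dots,\zeta_{j-1}$ and $Y_{u,w}(t_j)$. Its density is $g_w$. The conditional density of $\zeta_j$ given the preceding vectors is therefore at most $Ce^{Nw}$. Moreover,

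$$\int_Qe^{Nw}\,dt_j\le(2M)^N+C(j-1)k.$$

Integrating in the order $t_n,\dots,t_1$ proves the first bound in (13).

*Step* 2: *the second moment from above.* Let $h=|t_1-t_2|\in[e^{-v},r]$. By (4) and (5), each coordinate of $\zeta_2-\zeta_1$ has variance

$$D=2\int_u^\infty e^{-2Hw}\big(R(0)-R(e^w(t_1-t_2))\big)\,dw=h^{2H}\big(1+O((h/r)^{2-2H})\big).$$

Put $\chi=\min(H,1-H)$. Gaussian regression gives $\zeta_2=\beta\zeta_1+sG$, where $G$ is standard and independent of $\zeta_1$, and

$$(22)\qquad1-\beta=\frac D{2\sigma_u^2}=O((h/r)^{2H}),\qquad s^2=D\Big(1-\frac D{4\sigma_u^2}\Big)=h^{2H}\big(1+O((h/r)^{\chi})\big).$$

For $e^{-v}\le h\le cr$, with $c$ small, the joint density is thus at most

$$f(t_1)\,(2\pi)^{-d/2}h^{-N}\big(1+C(h/r)^\chi\big).$$

Its integral in $t_2$ over this range is at most $(2\kappa k+C)f(t_1)$, because $2\kappa=N\omega_N(2\pi)^{-d/2}$. By the density bound of Step 1, the other values of $h$ contribute at most $C_Mf(t_1)$. This completes the proof of (13).

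*Step* 3: *the second moment from below.* Divide each cell into equal cubes $q$ of side $l$, where $\frac12U^{-6/\chi}r\le l\le U^{-6/\chi}r$. Discard the cubes on which $|X_u-x|\ge U^2r^H$ everywhere. By (8), they contribute at most $|Q|e^{-U^3}$ to $m$.

On a remaining cube, $f$ is constant up to a factor $1+O(1/U)$, by regularity and (9). Let $t_1,t_2$ lie in such a cube, with $h\ge e^{-v}$. On the torus, take the lifts of $y_1,y_2$ nearest to $0$ and keep only the corresponding term of the periodized density. By regularity and (22),

$$|y_2-\beta y_1|\le U^2r^{H-1}h+CU^2r^H(h/r)^{2H}\le CU^{-4}h^H.$$

The joint density is consequently at least $(1-C/U)f(t_1)(2\pi)^{-d/2}h^{-N}$. Finally,

$$\iint_{q\times q,\ h\ge e^{-v}}h^{-N}\,dt_1\,dt_2\ge|q|\int_{e^{-v}\le|z|\le l/N}|z|^{-N}\Big(1-\frac{N|z|}l\Big)dz\ge|q|\,(N\omega_Nk-C\log U).$$

Summing over the remaining cubes gives (14). $\square$

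**A.2. Proof of Lemma 4.** Put $\varepsilon=e^{-H(w+K)}$, $Y=Y_{w,\infty}$ and $f(t)=g_w(x-X_w(t))$. Divide $I$ into equal cubes $q$, with centers $t_q$ and side in $[e^{-w-K},2e^{-w-K}]$. By (2), $|q|\ge\varepsilon^d$.

For $t\in q$, write $Y(t)=\beta_tY(t_q)+Y'(t)$, where the field $Y'$ is independent of $Y(t_q)$. Then $|1-\beta_t|\le Ce^{-2HK}$ and $Y'(t_q)=0$. Each coordinate of $Y'(t)-Y'(t')$ has variance at most $|t-t'|^{2H}$. Dudley's bound and Gaussian concentration [1] show that $\Theta_q=\sup_q|Y'|$ satisfies

$$\mathbf P(\Theta_q>z\varepsilon)\le Ce^{-cz^2}.$$

Recall that $e^{-K}$ decays faster than any power of $U$. On $\mathcal G_w$, regularity and Lemma 1 therefore give $|X(t)-X(t_q)|\le\varepsilon+\Theta_q$ for $t\in q$. If, in addition, $X(q)$ comes within $\varepsilon$ of $x$, then

$$|X_w(t_q)-x|\le2U^2e^{-Hw}\qquad\text{and}\qquad|X(t_q)-x|\le2\varepsilon+\Theta_q.$$

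Consider a cube satisfying the first condition, which is $\mathcal F_w$-measurable. Given $\mathcal F_w$ and $\Theta_q$, the vector $X(t_q)$ has density $g_w(\cdot-X_w(t_q))$. When $\Theta_q\le U^2\varepsilon$, this density is at most $2\inf_qf$ on $B(x,2\varepsilon+\Theta_q)$, by (9). The second condition thus has $\mathbf P_w$-probability at most

$$C\,\mathbf E(2\varepsilon+\Theta_q)^d\,\inf_qf+Ce^{-cU^4}\le C\int_qf(t)\,dt+Ce^{-cU^4}.$$

There are at most $e^{CU}$ cubes. Summing over them and adding $\mathbf P(\mathcal G_w^c)$ proves the lemma. $\square$
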